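\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\newtheorem{note}[definition]{Note}
\newtheorem{proposition}[definition]{Proposition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathcal D}
\def\tr{\mathop{\rm tr}\nolimits}
\def\sn{\mathop{\rm sn}\nolimits}
\def\cn{\mathop{\rm cn}\nolimits}
\def\dn{\mathop{\rm dn}\nolimits}
\newenvironment{pf}{\noindent {\it Proof:}}{\hfill $\Box$\medskip}

\begin{document}
\title{\bf The Tetrahedron algebra and\\ the spin Drude weight of the XXZ chain\\ at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the spin-$1/2$ XXZ chain at zero magnetization, with anisotropy $-1<\Delta<1$. We prove that its spin Drude weight is strictly positive at every temperature. The earlier explicit bounds concern the high-temperature limit. For the proof we construct an almost conserved operator that is modeled on an edge of the Tetrahedron algebra. Using the same construction we show that the fully anisotropic XYZ chain retains a positive fraction of its magnetization for all time, at infinite temperature.
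\end{abstract}

\section{Introduction}

\noindent
In \cite{CZP} Castella, Zotos and Prelov\v sek proposed that an integrable chain can carry a current without dissipation at positive temperature. The standard test case is the spin current of the XXZ chain with anisotropy $|\Delta|<1$. The part of the current that never decays is measured by the Drude weight. This quantity has been studied by means of the Bethe ansatz \cite{SS}, \cite{Zotos}, hydrodynamics \cite{IDN}, \cite{UOKS}, and conservation laws \cite{ZNP}, \cite{Prosen}, \cite{PI}, \cite{PPSA}; see \cite{review} for a survey. We summarize what has been proved. By an inequality of Mazur \cite{Mazur}, a conserved quantity that overlaps with the current gives a lower bound on the Drude weight. In \cite{ZNP} this was applied to the local conserved quantities; the resulting bound vanishes at zero magnetization. In \cite{Prosen} Prosen found a new conserved quantity for a dense set of $\Delta$, and obtained a positive bound in the high-temperature limit. In \cite{PI} Prosen and Ilievski improved that bound. In \cite{IP} they gave a version of Mazur's inequality for the infinite chain at any temperature. To use it at a given temperature one must know that a certain thermal overlap is nonzero. The Bethe ansatz predicts a positive Drude weight at all temperatures, but we know of no earlier proof, apart from the free case $\Delta=0$.

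\medskip
\noindent
In this paper we prove that prediction. We use an operator $K$ that is modeled on a generator in the presentation of the three-point $\mathfrak{sl}_2$ loop algebra found by Hartwig and Terwilliger \cite{HT}. In that presentation no Cartan element is preferred. The generators are the edges of a tetrahedron, adjacent edges are triangular with respect to each other, and opposite edges satisfy the Dolan--Grady relations and are exchanged by a symmetry. The total magnetization $S$ and the operator $K$ resemble a pair of opposite edges. A unitary that sends $S$ to $K$ turns the overlap of $K$ with the current into a static susceptibility at the end of a half-infinite chain. Triangularity and a comparison of flags then show that this susceptibility never vanishes.

\medskip
\noindent
We now fix our notation and state the results. Each site $n\in\Z$ carries a copy of $\C^2$, with Pauli matrices $\sigma^x_n,\sigma^y_n,\sigma^z_n$. The bond Hamiltonian and the spin current are
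\begin{equation}
\label{eq:h}
h_n=\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}+\Delta\,\sigma^z_n\sigma^z_{n+1},
\qquad
j_n=2(\sigma^x_n\sigma^y_{n+1}-\sigma^y_n\sigma^x_{n+1}).
\end{equation}
On the sites $1,\ldots,M$ we write
\[
H_M=h_1+\cdots+h_{M-1},\qquad\qquad S=\sigma^z_1+\cdots+\sigma^z_M .
\]
Let $\omega_\infty$ denote the Gibbs state of the infinite chain at inverse temperature $\beta\in\R$, and let $\tau_t$ denote its time evolution.

\begin{definition}
\label{def:drude}
\rm
Let $o_n$ $(n\in\Z)$ denote the translates of a local self-adjoint operator such that $\omega_\infty(o_0)=0$. Define
\[
\D(o)=\lim_{T\to\infty}\frac1{2T}\int_{-T}^{T}\sum_{n\in\Z}\omega_\infty\bigl(\tau_t(o_n)\,o_0\bigr)\,dt .
\]
Up to a normalizing constant, $\beta\,\D(j)$ is the {\it spin Drude weight}. We also define
\[
\chi=\sum_{n\in\Z}\omega_\infty(\sigma^z_0\sigma^z_n),
\qquad
\chi^M_1=\frac{\tr(e^{-\beta H_M}\sigma^z_1S)}{\tr e^{-\beta H_M}},
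\qquad
\chi_1=\lim_{M\to\infty}\chi_1^M .
\]
We call $\chi_1$ the {\it boundary susceptibility}.
\end{definition}

\noindent
Our results are as follows.
\begin{itemize}
\item For $|\Delta|<1$ and all $\beta$ we have $\chi\,\D(j)\geq 4(1-\Delta^2)\chi_1^2$.
\item For $|\Delta|\le 1$ the function $\beta\mapsto\beta\chi_1$ is nondecreasing, and $\chi_1>0$.
\item Consequently $\D(j)>0$ for all $|\Delta|<1$ and all $\beta$.
\item For the XYZ chain with couplings $J_x>J_y>|J_z|$, at $\beta=0$ we have $\D(\sigma^z)\geq(\pi/2{\bf K})^2$. Here ${\bf K}$ is the complete elliptic integral of the first kind with squared modulus $(J_x^2-J_y^2)/(J_x^2-J_z^2)$.
\end{itemize}
At $\beta=0$ our first bound is weaker than the one in \cite{PI}; what is new is that it stays positive at all temperatures. We do not compute $\D(j)$ exactly. The last result was known for $J_z=0$, where the chain is free \cite{Mazur}.

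\medskip
\noindent
Several ingredients come from earlier work. The eigenvectors of $K$ are a special case of Baxter's path vectors \cite{Baxter}; they are closely related to the helix states of \cite{GZ} and the chiral bases of \cite{ZKP}. Lemma \ref{lem:bond} is a divergence condition of the kind introduced by Sutherland \cite{Suth}. The use of flags in connection with the Tetrahedron algebra is due to Hartwig \cite{Hartwig}. Loop algebra and Onsager symmetries of the XXZ chain at roots of unity appear in \cite{DFM}, \cite{Miao}, \cite{VMY}. In particular Vernier, Miao and Yamazaki \cite{VMY} construct Onsager generators and a duality operator, and our $K$ and $U$ are open-chain relatives of these. The operators $F_0,F_N$ in Section 5 resemble the charges of \cite{Prosen} and \cite{ZMP}. The computation in Proposition \ref{prop:rho} was suggested by the symmetry of charge--current covariances in hydrodynamics \cite{YS}.

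\section{Gibbs states in one dimension}

\noindent
In this section we collect the facts about one-dimensional chains that we will need. None of them involves integrability.

\begin{definition}
\rm
A Hamiltonian $H$ on a finite interval of sites is called {\it admissible} whenever $H=\sum_n v_n$, where $v_n$ is self-adjoint, acts on the sites $n,n+1$, and has norm at most $4$. We write $\omega_H(X)=\tr(e^{-\beta H}X)/\tr e^{-\beta H}$.
\end{definition}

\noindent
From now on we fix $\beta_0>0$ and assume $|\beta|\le\beta_0$. The letters $C,c$ denote positive constants that depend only on $\beta_0$, and may change from line to line.

\begin{lemma}
\label{lem:araki}
For an admissible $H$ the following {\rm (i), (ii)} hold.
\begin{enumerate}
\item[{\rm (i)}] {\rm \cite{Araki}, \cite{BCP}} Let $Y$ act on two adjacent sites, and let $H_{(r)}$ denote the sum of the terms of $H$ that lie within distance $r$ of these sites. Then for complex $z$ with $|z|\le\beta_0$,
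\[
\|e^{zH}Ye^{-zH}\|\le C\|Y\|,\qquad
\|e^{zH}Ye^{-zH}-e^{zH_{(r)}}Ye^{-zH_{(r)}}\|\le Ce^{-cr}\|Y\|.
\]
\item[{\rm (ii)}] {\rm \cite{KK}} Let $X,Y$ act on two intervals at distance $d$ from each other. Then
\[
|\omega_H(XY)-\omega_H(X)\omega_H(Y)|\le Ce^{-cd}\|X\|\|Y\|.
\]
\end{enumerate}
\end{lemma}

\noindent
For translation invariant chains, part (ii) goes back to \cite{Araki}, \cite{BCP}.

\begin{lemma}
\label{lem:pert}
Let $H$ and $H+V$ be admissible, where $V$ acts on two adjacent sites and $\|V\|\le 4$. Then the following {\rm (i), (ii)} hold.
\begin{enumerate}
\item[{\rm (i)}] $\omega_{H+V}(X^*X)\le C\,\omega_H(X^*X)$ for all $X$.
\item[{\rm (ii)}] If $X$ acts on an interval at distance $d$ from these two sites, then
$|\omega_{H+V}(X)-\omega_H(X)|\le Ce^{-cd}\|X\|$.
\end{enumerate}
\end{lemma}
\begin{pf}
Define $E(z)=e^{zH}e^{-z(H+V)}$, so that $E'(z)=-e^{zH}Ve^{-zH}E(z)$. By Lemma \ref{lem:araki}(i) and Gronwall's inequality, for real $|z|\le\beta_0$ the operator $E(z)$ has norm at most $C$, and is within $Ce^{-cr}$ of an operator acting within distance $r$ of the two sites. The ratio of the two partition functions lies between $e^{-4\beta_0}$ and $e^{4\beta_0}$. Now (i) follows from
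\[
e^{-\beta(H+V)}=e^{-\beta H/2}E(\beta/2)E(\beta/2)^*e^{-\beta H/2}\le Ce^{-\beta H}.
\]
To get (ii), write $\omega_{H+V}(X)=\omega_H(E(\beta)X)/\omega_H(E(\beta))$, approximate $E(\beta)$ with $r=d/2$, and apply Lemma \ref{lem:araki}(ii).
\end{pf}

\begin{note}
\label{note:limits}
\rm
Deleting a bond splits a Gibbs state into a product. So by Lemma \ref{lem:pert}(ii), local expectations converge exponentially fast as one or both ends of the chain recede, and the limits do not depend on fields placed at those ends. With Lemma \ref{lem:araki} this shows that the sums in Definition \ref{def:drude} converge. It also shows that $\chi_1^M\to\chi_1$ uniformly for $|\beta|\le\beta_0$ and $|\Delta|\le1$. In particular $\chi_1$ is continuous in $(\beta,\Delta)$.
\end{note}

\noindent
We will use the following form of Mazur's inequality; compare \cite{IP}. The operator $K$ is not required to be local in any sense.

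\begin{lemma}
\label{lem:mazur}
Let $h_n$ and $o_n$ denote the translates of two self-adjoint operators on the sites $n,n+1$, with $\|h_n\|\le3$. For each $M$ let $H=H_M+V$, where $V$ is self-adjoint, acts on site $1$, and has norm at most $1$. Write $\omega=\omega_H$ and $O=o_1+\cdots+o_{M-1}$. Assume that $\omega(o_n)=0$ for all $n$, and that for each $M$ there is a self-adjoint $K$ such that
\[
\|[H,K]\|\le2,\qquad
\limsup_{M\to\infty}\frac{\omega(K^2)}{M}\le\mu,\qquad
\liminf_{M\to\infty}\frac{|\omega(OK)|}{M}\geq\lambda\geq0 .
\]
Then $\lambda^2\le\mu\,\D(o)$.
\end{lemma}
\begin{pf}
Fix $T>0$ and enlarge $\beta_0$ so that $T\le\beta_0$. Write $X(t)=e^{itH}Xe^{-itH}$. By Lemma \ref{lem:araki}, for $|t|\le T$ we have $|\omega(o_n(t)o_l)|\le Ce^{-c|n-l|}\|o_0\|^2$. By this and Note \ref{note:limits},
\[
M^{-1}\omega(O(t)O)\;\to\;G(t):=\sum_{n\in\Z}\omega_\infty(\tau_t(o_n)o_0)
\]
boundedly. The function $G$ is continuous and positive definite. By Bochner's theorem $\D(o)$ exists and is the mass at $0$ of the corresponding measure. Therefore $\D(o)$ is also the limit as $T\to\infty$ of
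\[
\D_T=T^{-2}\int_0^T\!\!\int_0^TG(t-t')\,dt\,dt' .
\]
Define $\overline O=T^{-1}\int_0^TO(t)\,dt$, and observe $\omega(\overline O^2)/M\to\D_T$. For $0\le t\le T$ we have $\omega(O(t)K)=\omega(OK(-t))$ and $\|K(-t)-K\|\le2T$. Hence
\[
|\omega(\overline OK)-\omega(OK)|\le2T\,\omega(O^2)^{1/2}=o(M).
\]
The Cauchy--Schwarz inequality gives $\lambda^2\le\mu\D_T$. Now let $T\to\infty$.
\end{pf}

\section{The Tetrahedron algebra and the isotropic chain}

\noindent
In this section we recall the Tetrahedron algebra, and point out three of its features that have analogues in the rest of the paper.

\begin{definition}
\rm \cite{HT}
The {\it Tetrahedron algebra} $\boxtimes$ is the Lie algebra with generators $X_{rs}$, for distinct $r,s\in\{0,1,2,3\}$, and relations
\begin{gather*}
X_{rs}+X_{sr}=0,\qquad\qquad [X_{qr},X_{rs}]=2X_{qr}+2X_{rs},\\
[X_{pq},[X_{pq},[X_{pq},X_{rs}]]]=4[X_{pq},X_{rs}],
\end{gather*}
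where different letters stand for different indices. The last relations are the {\it Dolan--Grady relations}.
\end{definition}

\noindent
By \cite{HT}, $\boxtimes$ is isomorphic to $\mathfrak{sl}_2\otimes\C[T,T^{-1},(T-1)^{-1}]$, and two opposite edges generate an Onsager algebra. Four distinct lines $\ell_0,\ldots,\ell_3$ in $\C^2$ give a $\boxtimes$-module, on which $X_{rs}$ acts as $-1$ on $\ell_r$ and as $1$ on $\ell_s$. Choose the lines spanned by $(0,1)$, $(1,-1)$, $(1,1)$, $(1,0)$, and take the $M$th tensor power. Then
\[
X_{03}\mapsto S,\qquad X_{12}\mapsto\sum_n\sigma^x_n,\qquad
X_{10}+X_{03}\mapsto\sum_n(\sigma^x_n-i\sigma^y_n).
\]
For $\Delta=1$ this action commutes with $H_M$.

\begin{note}
\label{note:features}
\rm
For $|\Delta|<1$ the edge $X_{03}$ is still conserved, but the edge $X_{12}$ is not. We will replace $X_{12}$ by an operator $K$, for which the lines $\ell_1,\ell_2$ move from site to site. The following features survive in a weakened form.
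\begin{enumerate}
\item[(i)] The automorphism $(01)(23)$ of $\boxtimes$ exchanges $X_{03}$ and $X_{12}$. See Proposition \ref{prop:exchange}.
\item[(ii)] The element $X_{10}+X_{03}$ lowers the eigenvalue of $X_{03}$. See Lemma \ref{lem:tri}.
\item[(iii)] $X_{03}$ and $X_{12}$ satisfy a Dolan--Grady relation. See Lemma \ref{lem:flags} and Note \ref{note:dg}.
\end{enumerate}
\end{note}

\section{The opposite edge}

\noindent
In this section we define $K$, and show that it is conserved except at one end of the chain. In Sections 4--6 we assume $M\geq2$ and write
\[
\Delta=\cos\gamma,\qquad b=\sin\gamma,\qquad 0<\gamma<\pi .
\]

\begin{definition}
\label{def:K}
\rm
For $\varepsilon=\pm1$ and $u\in\R$ put $v(\varepsilon,u)=2^{-1/2}(e^{-iu/2},\varepsilon e^{iu/2})^t$. This is a unit eigenvector of $\cos u\,\sigma^x+\sin u\,\sigma^y$ with eigenvalue $\varepsilon$. Let $|\varepsilon_1\cdots\varepsilon_M\rangle$ denote the standard basis vector on which $\sigma^z_n=\varepsilon_n$. Define $U(u)$ by
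\begin{equation}
\label{eq:U}
U(u)|\varepsilon_1\cdots\varepsilon_M\rangle=v(\varepsilon_1,u_0)\otimes\cdots\otimes v(\varepsilon_M,u_{M-1}),
\end{equation}
where $u_n=u+\gamma(\varepsilon_1+\cdots+\varepsilon_n)$. For two different sequences the vectors on the right are orthogonal, as one sees at the first site where the sequences differ. So $U(u)$ is unitary. Define
\begin{gather*}
k_n(u)=U(u)\sigma^z_nU(u)^{-1},\qquad K(u)=k_1(u)+\cdots+k_M(u),\\
\theta_n(u)=u+\gamma\bigl(k_1(u)+\cdots+k_n(u)\bigr),\\
a_n(u)=-\sin\theta_{n-1}(u)\,\sigma^x_n+\cos\theta_{n-1}(u)\,\sigma^y_n .
\end{gather*}
When $u=0$ we omit it from the notation.
\end{definition}

\noindent
Evaluating both sides on the vectors (\ref{eq:U}) we find
\begin{equation}
\label{eq:k}
k_n(u)=\cos\theta_{n-1}(u)\,\sigma^x_n+\sin\theta_{n-1}(u)\,\sigma^y_n .
\end{equation}
By induction $k_n(u)$, $\theta_n(u)$, $a_n(u)$ act only on the sites $1,\ldots,n$. Observe $k_1=\sigma^x_1$ and $a_1=\sigma^y_1$. Also $U(u)=e^{-iuS/2}U$, and so
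\begin{equation}
\label{eq:rot}
k_n(u)=e^{-iuS/2}k_ne^{iuS/2},\qquad\qquad a_n(u)=e^{-iuS/2}a_ne^{iuS/2}.
\end{equation}

\begin{lemma}
\label{lem:bond}
For $1\le n<M$ we have $Uh_nU^{-1}=h_n-ba_n+ba_{n+1}$.
\end{lemma}
\begin{pf}
First assume $M=2$. Let $W=2^{-1/2}(\sigma^x+\sigma^z)$; conjugation by $W$ exchanges $\sigma^x,\sigma^z$ and negates $\sigma^y$. Then $U=Q\,(W\otimes W)$ with $Q=\exp(-i\gamma\sigma^x_1\sigma^z_2/2)$, and $a_2=Q\sigma^y_2Q^{-1}$. The map $X\mapsto Q^{-1}XQ$ fixes $\sigma^y_1\sigma^y_2$ and sends
\[
\sigma^x_1\sigma^x_2\mapsto\Delta\sigma^x_1\sigma^x_2-b\sigma^y_2,\qquad
\sigma^z_1\sigma^z_2\mapsto\Delta\sigma^z_1\sigma^z_2+b\sigma^y_1,\qquad
\sigma^y_1\mapsto\Delta\sigma^y_1-b\sigma^z_1\sigma^z_2 .
\]
Since $\Delta^2+b^2=1$,
\[
Q^{-1}(h_1-ba_1+ba_2)Q=\Delta\sigma^x_1\sigma^x_2+\sigma^y_1\sigma^y_2+\sigma^z_1\sigma^z_2=(W\otimes W)h_1(W\otimes W).
\]
This is the assertion for $M=2$. As $h_1$ commutes with $S$, by (\ref{eq:rot}) it holds for $U(u),a_1(u),a_2(u)$ as well.

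Now let $M$ be arbitrary. The operator $h_n$ preserves $\varepsilon_n+\varepsilon_{n+1}$, and hence every $u_l$ with $l\neq n$. So on a vector (\ref{eq:U}), both sides of the assertion change only the factors $n,n+1$. On these factors they agree by the two-site case with $u=u_{n-1}$.
\end{pf}

\begin{definition}
\rm
Define $H^L=H_M-b\sigma^y_1$ and $H^R=H_M+b\sigma^y_M$. Let $\omega^L,\omega^R,\omega^0$ denote the Gibbs states of $H^L,H^R,H_M$ respectively.
\end{definition}

\begin{proposition}
\label{prop:exchange}
The following {\rm (i)--(iii)} hold.
\begin{enumerate}
\item[{\rm (i)}] Conjugation by $U$ sends $H^R,S,\sigma^z_1$ to $H^L,K,\sigma^x_1$ respectively. In particular $\omega^L(UXU^{-1})=\omega^R(X)$.
\item[{\rm (ii)}] $i[H^L,S]=2b\,\sigma^x_1$.
\item[{\rm (iii)}] $i[H^L,K]=-2b\,\sigma^z_M$.
\end{enumerate}
\end{proposition}
\begin{pf}
(i) Summing Lemma \ref{lem:bond} over $n$ gives $H^L=UH_MU^{-1}-ba_M$. By (\ref{eq:U}) and $W\sigma^yW=-\sigma^y$ we have $a_M=-U\sigma^y_MU^{-1}$. Hence $H^L=UH^RU^{-1}$. The rest holds by definition.

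\noindent (ii) Only the term $-b\sigma^y_1$ fails to commute with $S$.

\noindent (iii) $K$ commutes with $UH_MU^{-1}$, and $a_M$ commutes with $k_1,\ldots,k_{M-1}$. So $i[H^L,K]=-ib[a_M,k_M]$, which is $-2b\sigma^z_M$ by (\ref{eq:k}).
\end{pf}

\noindent
Thus $S$ escapes only through the left end, and $K$ escapes only through the right end. Note that both $H^L$ and $H^R$ are admissible.

\begin{note}
\label{note:odd}
\rm
Every term of $H^L,H^R,H_M$ is fixed under conjugation by $\sigma^y_1\cdots\sigma^y_M$. Call an operator {\it odd} whenever this conjugation negates it. An odd operator has mean zero in each of $\omega^L,\omega^R,\omega^0$. The operators $\sigma^z_n$ and $j_n$ are odd.
\end{note}

\begin{proposition}
\label{prop:overlap}
Put $J=j_1+\cdots+j_{M-1}$. As $M\to\infty$,
\[
\omega^L(JK)/M\to2b\chi_1,\qquad\qquad\omega^L(K^2)/M\to\chi .
\]
Moreover $\omega^L(K^2)\le CM$.
\end{proposition}
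\begin{pf}
Put $S_n=\sigma^z_1+\cdots+\sigma^z_n$. For $n<M$ we have the continuity equation $i[H^L,S_n]=2b\sigma^x_1-j_n$. Since $\omega^L([H^L,S_nK])=0$, Proposition \ref{prop:exchange} gives
\[
\omega^L(j_nK)=2b\,\omega^L(\sigma^x_1K)-2b\,\omega^L(S_n\sigma^z_M)
=2b\,\omega^R(\sigma^z_1S)-2b\,\omega^L(S_n\sigma^z_M).
\]
By Lemma \ref{lem:araki}(ii) and Note \ref{note:odd}, the last term is at most $Ce^{-c(M-n)}$ in absolute value. By Note \ref{note:limits}, $\omega^R(\sigma^z_1S)\to\chi_1$. This gives the first limit. The other assertions follow in the same way from $\omega^L(K^2)=\omega^R(S^2)$.
\end{pf}

\section{Triangularity and the Dolan--Grady relation}

\noindent
In this section we describe how $K$ sits relative to the eigenspaces of $S$. Throughout the section we assume $\gamma=\pi p/N$, where $0<p<N$ are coprime integers. Write $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$ and $A=a_1+\cdots+a_M$.

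\begin{lemma}
\label{lem:tri}
There exist operators $f_{n,m}$ $(1\le n\le M,\ 0\le m\le N)$ of norm at most $1$ such that $[S,f_{n,m}]=-2mf_{n,m}$ and
\[
k_n(u)-ia_n(u)=2\sum_{m=0}^Ne^{imu}f_{n,m}.
\]
Consequently, for $F_m=\sum_nf_{n,m}$,
\begin{equation}
\label{eq:F}
K(u)=\sum_{m=0}^N(e^{imu}F_m+e^{-imu}F_m^*),\qquad
\frac i2[S,A]=\sum_{m=1}^Nm(F_m+F_m^*).
\end{equation}
\end{lemma}
\begin{pf}
In this proof we suppress the argument $u$. By (\ref{eq:k}) we have $k_n-ia_n=2e^{i\theta_{n-1}}\sigma^-_n$. Since $\theta_n=\theta_{n-1}+\gamma k_n$ and $k_n^2=1$,
\[
e^{im\theta_n}=\cos(m\gamma)\,e^{im\theta_{n-1}}
+i\sin(m\gamma)\bigl(e^{i(m+1)\theta_{n-1}}\sigma^-_n+e^{i(m-1)\theta_{n-1}}\sigma^+_n\bigr).
\]
The factor $\sin(m\gamma)$ vanishes for $m=0$ and $m=N$. Also $\theta_0=u$. So by induction on $n$, for $0\le m\le N$ the operator $e^{im\theta_n}$ is a polynomial in $e^{iu}$ of degree at most $N$. Let $f_{n,m}$ denote the coefficients of the polynomial $e^{i\theta_{n-1}}\sigma^-_n$. They are Fourier coefficients of a function of norm $1$, so $\|f_{n,m}\|\le1$. The commutator with $S$ is read off from (\ref{eq:rot}). Taking self-adjoint parts we obtain (\ref{eq:F}).
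\end{pf}

\begin{lemma}
\label{lem:flags}
For $u\in\R$ the following {\rm (i)--(iii)} hold.
\begin{enumerate}
\item[{\rm (i)}] $K(u)\le K(u+2\gamma)+2$.
\item[{\rm (ii)}] $\|K(u+2r\gamma)-K(u)\|\le2N$ for all $r\in\Z$.
\item[{\rm (iii)}] For $1\le\ell<M$, the operator $K(u)$ is within $\ell+2N$ of an operator of norm at most $M$ that acts on the sites $\ell+1,\ldots,M$.
\end{enumerate}
\end{lemma}
\begin{pf}
(i) Consider a sequence $\varepsilon$ with starting angle $u$, and a sequence $\varepsilon'$ with starting angle $u+2\gamma$. The two angles after $n$ steps differ by $2\gamma d_n$, where
\[
d_n=1+\frac12\sum_{l\le n}(\varepsilon'_l-\varepsilon_l).
\]
Assume $\sum\varepsilon'_l+2<\sum\varepsilon_l$. Then $d_0=1$ and $d_M<0$. The integers $d_n$ change by at most $1$ at each step, so there is an $n$ with $d_{n-1}=0$ and $d_n=-1$. At site $n$ the two vectors (\ref{eq:U}) have factors $v(1,u_{n-1})$ and $v(-1,u_{n-1})$, so they are orthogonal. Therefore the flags of the two operators are nested: for each real $s$, the spectral projection of $K(u)$ for $[s,\infty)$ is at most that of $K(u+2\gamma)+2$. Integrating over $s$ gives (i).

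\noindent (ii) We have $K(u+2N\gamma)=K(u)$, so we may assume $0\le r<N$. Applying (i) $r$ times and $N-r$ times we obtain
\[
-2r\le K(u+2r\gamma)-K(u)\le2(N-r).
\]

\noindent (iii) Let $K'(u)$ denote the operator built as in Definition \ref{def:K} on the sites $\ell+1,\ldots,M$. Let $\Pi_\vartheta$ denote the spectral projections of $\theta_\ell(u)$, which act on the sites $1,\ldots,\ell$. Then
\[
K(u)=k_1(u)+\cdots+k_\ell(u)+\sum_\vartheta\Pi_\vartheta\otimes K'(\vartheta).
\]
Each eigenvalue $\vartheta$ lies in $u+\ell\gamma+2\gamma\Z$. By (ii), the last sum is within $2N$ of $K'(u+\ell\gamma)$.
\end{pf}

\begin{note}
\label{note:dg}
\rm
For $0<m<N$ we have $e^{2im\gamma}\neq1$, so by (\ref{eq:F}) and Lemma \ref{lem:flags}(ii) the norm of $F_m$ is bounded independently of $M$. Only these $F_m$ and their adjoints occur in
\[
[S,[S,[S,K]]]-4N^2[S,K].
\]
So $S/N$ and $K/N$ satisfy a Dolan--Grady relation, up to an error that is bounded independently of $M$. Lemma \ref{lem:flags} is the estimate that we will use.
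\end{note}

\section{The boundary susceptibility}

\noindent
In this section we evaluate one quantity in two ways. For $1\le n\le M$ define
\[
\varrho_n=\frac12\,\omega^L\bigl(i[S,a_n]\,K\bigr).
\]
The first evaluation uses the exchange symmetry, and is valid for every $\gamma$.

\begin{proposition}
\label{prop:rho}
For $1<n<M$,
\[
\Bigl|\varrho_n-\frac{d}{d\beta}\bigl(\beta\chi_1^M\bigr)\Bigr|\le CM^2e^{-c\min(n,M-n)}.
\]
\end{proposition}
\begin{pf}
Put
\[
\Gamma^L(Y)=\int_0^\beta e^{sH^L}Ye^{-sH^L}\,ds,
\]
and define $\Gamma^R,\Gamma^0$ in the same way from $H^R,H_M$. Duhamel's formula for the commutator of $e^{-\beta H^L}$ with an operator $Y$ gives $\omega^L(i[Y,X])=-\omega^L(\Gamma^L(i[H^L,Y])X)$. So by Proposition \ref{prop:exchange}, for all $X$,
\begin{equation}
\label{eq:kms}
\omega^L(i[S,X])=-2b\,\omega^L(\Gamma^L(\sigma^x_1)X),\qquad
\omega^L(i[K,X])=2b\,\omega^L(\Gamma^L(\sigma^z_M)X).
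\end{equation}
Write $\hat h_l=h_l-\omega^R(h_l)$ and
\[
g=U(\hat h_1+\cdots+\hat h_{n-1})U^{-1}.
\]
Then $\omega^L(g)=0$, $[K,g]=0$, and $\|g\|\le CM$. By Lemma \ref{lem:bond},
\[
g=h_1+\cdots+h_{n-1}-b\sigma^y_1+ba_n+\mbox{constant}.
\]
Therefore $g$ acts on the sites $1,\ldots,n$, and $b\,i[S,a_n]=i[S,g]+2b\sigma^x_1$. Since $[K,g]=0$ we have
\[
i[S,g]K=i[S,gK]+i[K,gS].
\]
Combining these comments with (\ref{eq:kms}) and dividing by $2b$,
\[
\varrho_n=\omega^L(\sigma^x_1K)-\omega^L(\Gamma^L(\sigma^x_1)\,gK)+\omega^L(\Gamma^L(\sigma^z_M)\,gS).
\]
We apply Proposition \ref{prop:exchange}(i) to the first two terms, and leave the third as it is:
\begin{equation}
\label{eq:three}
\varrho_n=\omega^R(\sigma^z_1S)-\sum_{l=1}^{n-1}\sum_{l'=1}^M\omega^R\bigl(\Gamma^R(\sigma^z_1)\,\hat h_l\,\sigma^z_{l'}\bigr)+\omega^L(\Gamma^L(\sigma^z_M)\,gS).
\end{equation}
By Lemma \ref{lem:araki}(i), each of $\Gamma^R(\sigma^z_1)$, $\Gamma^0(\sigma^z_1)$, $\Gamma^L(\sigma^z_M)$ is within $Ce^{-cr}$ of an odd operator that has norm at most $C$ and acts within distance $r+1$ of the relevant end. We now estimate the three terms in (\ref{eq:three}).

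Consider the third term. Replace $\Gamma^L(\sigma^z_M)$ by its approximation $Y$ with $r=(M-n)/4$. Write $S=S'+S''$, where $S'$ is the part on the sites up to $(M+n)/2$. The operator $Y$ has mean zero and is far from $gS'$. The operator $g$ has mean zero and is far from $YS''$. So by Lemma \ref{lem:araki}(ii), the third term is at most $CM^2e^{-c(M-n)}$ in absolute value.

Consider a summand in the second term, and put $d=\max(l,l')$. Approximate $\Gamma^R(\sigma^z_1)$ with $r=d/4$. We then have three operators, each of mean zero. Either the leftmost or the rightmost is at distance at least $d/4-3$ from the other two. So the summand is at most $Ce^{-cd}$ in absolute value. The same bound holds for the corresponding expression built from $\omega^0$ and $\Gamma^0$. For $d\le M/2$ the two expressions differ by at most $Ce^{-cM}$, by Lemma \ref{lem:araki}(i) and Lemma \ref{lem:pert}(ii). Hence, up to an error $CM^2e^{-cn}$, the double sum in (\ref{eq:three}) equals
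\[
\omega^0\bigl(\Gamma^0(\sigma^z_1)\,(H_M-\omega^0(H_M))\,S\bigr)
=\beta\,\omega^0\bigl(\sigma^z_1\,(H_M-\omega^0(H_M))\,S\bigr)
=-\beta\,\frac{d\chi_1^M}{d\beta}.
\]
Here we used that $H_M$ and $S$ commute with $e^{sH_M}$.

Similarly the first term in (\ref{eq:three}) is within $CMe^{-cM}$ of $\omega^0(\sigma^z_1S)=\chi^M_1$. The result follows.
\end{pf}

\noindent
The second evaluation uses the results of Section 5.

\begin{proposition}
\label{prop:pos}
Assume $\gamma=\pi p/N$ as in Section 5. Then there is a constant $C_N$, depending only on $N$ and $\beta_0$, such that for all large $M$,
\[
|\varrho_n|\le C_NM^{1/2}\quad(1\le n\le M),\qquad\qquad
{\rm Re}\sum_{n=1}^M\varrho_n\geq-C_NM^{1/2}\log^2M .
\]
\end{proposition}
\begin{pf}
By Lemma \ref{lem:tri} we have $\|[S,a_n]\|\le2N(N+1)$. The first assertion follows from this, the Cauchy--Schwarz inequality, and $\omega^L(K^2)\le CM$.

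By (\ref{eq:F}),
\begin{equation}
\label{eq:sum}
\sum_{n=1}^M\varrho_n=\sum_{m=1}^Nm\,\omega^L\bigl((F_m+F_m^*)K\bigr)
=\sum_{m=1}^N\frac m\pi\int_0^{2\pi}\omega^L(K(u)K)\cos(mu)\,du .
\end{equation}
Suppose we replace $\omega^L$ by $\omega^0$. Since $S$ commutes with $H_M$, the state $\omega^0$ vanishes on every eigenvector of ${\rm ad}\,S$ with nonzero eigenvalue. So (\ref{eq:sum}) becomes
\[
\sum_{m=1}^Nm\,\omega^0(F_mF_m^*+F_m^*F_m)\geq0 .
\]
It remains to bound the cost of the replacement. By Lemma \ref{lem:pert}(i) and (\ref{eq:rot}),
\[
\omega^0(K(u)^2)=\omega^0(K^2)\le C\omega^L(K^2)\le CM,
\]
and by Lemma \ref{lem:pert}(i) again $\omega^L(K(u)^2)\le CM$. Put $\ell=\lceil\log^2M\rceil$, and replace $K(u)$ and $K$ by the operators from Lemma \ref{lem:flags}(iii). In either state this changes the mean of $K(u)K$ by at most $C(\ell+2N)(M^{1/2}+\ell+2N)$. The product of the two new operators acts on the sites $\ell+1,\ldots,M$ and has norm at most $M^2$. By Lemma \ref{lem:pert}(ii) its means in the two states differ by at most $CM^2e^{-c\ell}$. The second assertion follows.
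\end{pf}

\section{The main results}

\noindent
In this section we combine Sections 4 and 6 to show that the Drude weight is positive.

\begin{theorem}
\label{thm:mono}
For $|\Delta|\le1$ the function $\beta\mapsto\beta\chi_1$ is nondecreasing on $\R$. Moreover there is an absolute constant $c_0>0$ such that
\[
\chi_1\geq\frac{c_0}{1+|\beta|}\qquad\qquad(\beta\in\R,\ |\Delta|\le1).
\]
\end{theorem}
\begin{pf}
First assume that $\gamma/\pi$ is rational. Put $\ell=\lceil\log^2M\rceil$, and sum Proposition \ref{prop:rho} over $\ell<n\le M-\ell$. By Proposition \ref{prop:pos} the omitted $\varrho_n$ contribute at most $2\ell\,C_NM^{1/2}$. Hence
\[
(M-2\ell)\,\frac{d}{d\beta}\bigl(\beta\chi_1^M\bigr)\geq-3\ell\,C_NM^{1/2}-CM^3e^{-c\ell}
\]
for all $|\beta|\le\beta_0$. Divide by $M-2\ell$, integrate over a subinterval of $[-\beta_0,\beta_0]$, and let $M\to\infty$. Since $\beta_0$ is arbitrary, $\beta\chi_1$ is nondecreasing on $\R$. The values of $\Delta$ just treated are dense in $[-1,1]$, and $\chi_1$ is continuous by Note \ref{note:limits}. This gives the first assertion.

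At $\beta=0$ we have $\chi_1=1$. By continuity there exists $\beta_1>0$ such that $\chi_1\geq1/2$ whenever $|\beta|\le\beta_1$ and $|\Delta|\le1$. For $|\beta|\geq\beta_1$ the first assertion gives $|\beta|\chi_1\geq\beta_1/2$. The second assertion follows.
\end{pf}

\begin{theorem}
\label{thm:main}
For $-1<\Delta<1$ and every $\beta\in\R$ we have $0<\chi<\infty$ and
\[
\D(j)\;\geq\;\frac{4(1-\Delta^2)\,\chi_1^2}{\chi}\;\geq\;\frac{4c_0^2\,(1-\Delta^2)}{(1+|\beta|)^2\,\chi}\;>\;0 .
\]
In particular, the spin Drude weight of the XXZ chain at zero magnetization is strictly positive at every temperature $0<1/\beta<\infty$.
\end{theorem}
\begin{pf}
Apply Lemma \ref{lem:mazur} with $H=H^L$ and $o_n=j_n$. Its hypotheses hold with $\lambda=2b\chi_1$ and $\mu=\chi$, by Proposition \ref{prop:exchange}(iii), Note \ref{note:odd}, and Proposition \ref{prop:overlap}. Therefore $4b^2\chi_1^2\le\chi\,\D(j)$. Both $\chi$ and $\D(j)$ are finite and nonnegative, and the left-hand side is positive by Theorem \ref{thm:mono}. The result follows.
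\end{pf}

\begin{note}
\rm
The product $\beta\chi$ is the magnetic susceptibility per site. By Theorem \ref{thm:main}, the Drude weight stays bounded away from zero as $\beta\to\infty$, provided that this susceptibility stays bounded.
\end{note}

\section{The XYZ chain}

\noindent
In this section we construct the operator $K$ for the fully anisotropic chain. Here the magnetization is not conserved, and we use $K$ to show that it nevertheless fails to relax. Take
\[
h_n=J_x\sigma^x_n\sigma^x_{n+1}+J_y\sigma^y_n\sigma^y_{n+1}+J_z\sigma^z_n\sigma^z_{n+1},\qquad\qquad J_x>J_y>|J_z| .
\]
After rescaling time we may assume $J_x=1$. Let $\sn,\cn,\dn$ denote the Jacobi functions with modulus $\kappa\in(0,1)$, where $\kappa^2=(1-J_y^2)/(1-J_z^2)$. Let ${\bf K}$ denote their real quarter period. Choose $q\in(0,2{\bf K})$ with $\cn q=J_z$; then $\dn q=J_y$. Put $b=\sn q$. By the addition formulas, for all real $u,u'$,
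\begin{align}
\label{eq:j1}
\dn u\,\sn u'-\cn(u'-u)\,\sn u\,\dn u'&=\sn(u'-u)\,\cn u,\\
\label{eq:j2}
\dn u\,\dn u'+\kappa^2\cn(u'-u)\,\sn u\,\sn u'&=\dn(u'-u).
\end{align}

\begin{definition}
\rm
Define $\phi\in(-\pi/2,\pi/2)$ by $\sin\phi=\kappa\sn u$, so that $\cos\phi=\dn u$. Put
\begin{gather*}
v(1,u)=\bigl(\cos\tfrac\phi2,\ \sin\tfrac\phi2\bigr)^t,\qquad
v(-1,u)=\bigl(-\sin\tfrac\phi2,\ \cos\tfrac\phi2\bigr)^t,\\
\alpha(u)=\kappa\cn u\,(\dn u\;\sigma^x-\kappa\sn u\;\sigma^z).
\end{gather*}
Using these vectors, and with $q$ in place of $\gamma$, define $U(u)$, $k_n(u)$, $K(u)$, $\theta_n(u)$ as in Definition \ref{def:K}. Let $a_n(u)$ denote the operator that acts on the vector (\ref{eq:U}) by applying $\alpha(u_{n-1})$ to the $n$th factor. It is self-adjoint and has norm at most $1$.
\end{definition}

\noindent
We record some matrix elements.
\begin{center}
\begin{tabular}{c|cccc}
$X$ & $\sigma^x$ & $\sigma^y$ & $\sigma^z$ & $\alpha(u)$\\ \hline\hline
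$\langle v(\varepsilon,u),Xv(\varepsilon,u)\rangle$ & $\varepsilon\kappa\sn u$ & $0$ & $\varepsilon\dn u$ & $0$\\
$\langle v(-\varepsilon,u),Xv(\varepsilon,u)\rangle$ & $\dn u$ & $i\varepsilon$ & $-\kappa\sn u$ & $\kappa\cn u$
\end{tabular}
\end{center}

\begin{lemma}
\label{lem:xyz}
For $1\le n<M$ the operator $h_n-ba_n(u)+ba_{n+1}(u)$ commutes with $K(u)$.
\end{lemma}
\begin{pf}
First assume $M=2$. Pick $\varepsilon=\pm1$ and put $u'=u+\varepsilon q$. On the vector $w=v(\varepsilon,u)\otimes v(\varepsilon,u')$ the operator acts as $h_1-b\,\alpha(u)\otimes1+b\,1\otimes\alpha(u')$. We expand the image of $w$ in the basis $v(\pm\varepsilon,u)\otimes v(\pm\varepsilon,u')$. By the table, the coefficients of the vectors with the first sign reversed, the second sign reversed, and both signs reversed are
\begin{gather*}
\varepsilon\kappa(\dn u\,\sn u'-J_z\sn u\,\dn u')-b\kappa\cn u,\\
\varepsilon\kappa(\dn u'\,\sn u-J_z\sn u'\,\dn u)+b\kappa\cn u',\\
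\dn u\,\dn u'-J_y+J_z\kappa^2\sn u\,\sn u' .
\end{gather*}
They vanish by (\ref{eq:j1}), (\ref{eq:j2}). So the two vectors (\ref{eq:U}) with $\varepsilon_1=\varepsilon_2$ are eigenvectors. The operator is self-adjoint, so it also preserves the span of the other two. Hence it commutes with $K(u)$.

For arbitrary $M$, apply the two-site case with $u=u_{n-1}$. The operator changes only the factors $n,n+1$ of (\ref{eq:U}), and preserves $\varepsilon_n+\varepsilon_{n+1}$. So it preserves each eigenspace of $K(u)$.
\end{pf}

\begin{theorem}
\label{thm:xyz}
For the XYZ chain with $J_x>J_y>|J_z|$, at $\beta=0$ we have
\[
\D(\sigma^z)\geq\Bigl(\frac{\pi}{2{\bf K}}\Bigr)^2>0 .
\]
\end{theorem}
\begin{pf}
Put $H=H_M-ba_1(u)$. By Lemma \ref{lem:xyz} we have $[H,K(u)]=-b[a_M(u),k_M(u)]$, which has norm at most $2$. At $\beta=0$ the state $\omega$ is the normalized trace. We compute it in the basis (\ref{eq:U}), where it is the expectation ${\rm E}$ over independent uniform signs $\varepsilon_1,\ldots,\varepsilon_M$. We find $\omega(K(u)^2)=M$. By the table,
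\[
\omega(\sigma^z_nK(u))={\rm E}\bigl[\varepsilon_n\dn(u_{n-1})\,(\varepsilon_1+\cdots+\varepsilon_M)\bigr]={\rm E}\bigl[\dn(u_{n-1})\bigr].
\]
The mean of $\dn$ over its period $2{\bf K}$ is $\pi/2{\bf K}$. So for each $M$ there exists $u$ such that
\[
\sum_{n=1}^{M-1}\omega(\sigma^z_nK(u))\geq(M-1)\,\frac{\pi}{2{\bf K}} .
\]
Now apply Lemma \ref{lem:mazur} with $\mu=1$ and $\lambda=\pi/2{\bf K}$.
\end{pf}

\section{Suggestions for further research}

\noindent
We close with some questions that our method leaves open.

\begin{problem}
\rm
Prove that $\D(j)$ is equal to the value predicted in \cite{Zotos}, \cite{IDN}. This requires an upper bound, which Lemma \ref{lem:mazur} cannot give.
\end{problem}

\begin{problem}
\rm
Extend Theorem \ref{thm:xyz} to all temperatures. The proof of Proposition \ref{prop:pos} does not carry over, since it uses $[H_M,S]=0$.
\end{problem}

\begin{problem}
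\rm
Find $\lim_{\beta\to\infty}\beta\chi_1$. Decide whether the first bound in Theorem \ref{thm:main} tends to the ground state Drude weight of \cite{SS}.
\end{problem}

\begin{problem}
\rm
Construct the other four edges of the tetrahedron. Determine in what sense the six operators give an action of $\boxtimes$ on the thermal state of the infinite chain.
\end{problem}

\end{document}
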